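\documentclass[journal,12pt,onecolumn,draftclsnofoot]{IEEEtran}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage{enumitem}

\newcommand{\EX}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Cn}{\mathcal{C}_n}
\newcommand{\Pe}{P_{\mathrm{e}}}
\newcommand{\Cmm}{C_q^{\mathrm{mm}}}
\newcommand{\CLM}{C_{\mathrm{LM}}}
\newcommand{\Df}{\mathsf{D}}
\newcommand{\Hf}{\mathsf{H}}
\newcommand{\IND}[1]{\mathbf{1}\{#1\}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}
\allowdisplaybreaks

\title{Mismatch Capacity of Binary-Input Channels near One Bit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The capacity of a binary-input discrete-memoryless channel under a fixed maximum metric decoder has been unknown since the claimed converse to the LM rate was refuted in 2015. This article solves the problem to first order in the low-noise limit. When a channel with a mismatch capacity of one bit is replaced by an arbitrary channel with probability $p$, the capacity is $\log 2-\kappa p\log\frac1p+O(p\log\log\frac1p)$, with $\kappa$ given in closed form. The expansion is attained by a three-layer superposition code and meets Somekh-Baruch's genie bound. The LM rate, in general, has a different first-order term. Beyond this limit, the gap between the mismatch capacity and one bit is shown to lie within a universal constant factor of a single-letter expression, for every binary-input channel and every positive metric. Both results rest on a recursion for the capacity in which each layer of the code is analyzed with its own tilting of the metric. The exact capacity at a fixed noise level remains open.
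\end{abstract}

\section{Introduction}
A receiver is often built around a decoding metric that differs from the channel law, because the law is unknown or too costly to use \cite{Merhav,CN,Foundations}. Given a codebook $\Cn=\{x^n(1),\dotsc,x^n(\mathrm{M}_n)\}$, a metric $q$ and a channel output $y^n$, the maximum metric decoder returns
\begin{equation}\label{eq:dec}
\hat m=\operatorname*{argmax}_{1\le m\le \mathrm{M}_n}\ \prod_{i=1}^n q(x_i(m),y_i).
\end{equation}
The largest rate at which this decoder can be made reliable over a discrete-memoryless channel $W$ is the mismatch capacity $\Cmm(W)$.

Binary inputs form the simplest unsolved case. If the output is also binary, the capacity is either zero or the Shannon capacity \cite{CN}. For larger output alphabets, Balakirsky \cite{Balakirsky} reported that it equals the input-optimized LM rate $\CLM(W)$ of \cite{Hui,CK}. Twenty years later, Scarlett \emph{et al.} \cite{Counter} found a ternary-output channel on which superposition coding exceeds $\CLM(W)$ by about $10^{-3}$ nats. They asked when the claimed converse remains valid and what should replace it otherwise. The faulty steps of the proof were recently located in \cite{Diagnosing}.

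Progress has since been made from both sides. Multi-user ensembles improve on the LM rate \cite{Lapidoth,SBach,Multiuser}. Single-letter upper bounds were obtained by Asadi Kangarshahi and Guill\'en i F\`abregas \cite{KG} and by Somekh-Baruch \cite{Multicast,Genie}. These lower and upper bounds agree only for special channel-metric pairs, and they remain apart on the example of \cite{Counter}; see \cite{Diagnosing}. To our knowledge, it was not known which side is closer to the truth even for a nearly noiseless channel. A low-noise limit is known for the erasures-only metric \cite{BLS}, but that result concerns the limiting value of the capacity and not the rate of approach.

Molina and Guill\'en i F\`abregas \cite{Source} recently showed that the problem becomes more tractable when \eqref{eq:dec} is replaced by a stochastic decoder \cite{Yassaee,Likelihood}, which samples a message with probability proportional to its metric. That decoder is governed exactly by a mismatched information density, and every tilting $q^s$ of it gives a rate achievable under \eqref{eq:dec}. Their single-letter converses place an auxiliary output midway between the true channel and the channel assumed by the decoder.

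This work returns to the maximum metric decoder. In the converse, a stochastic decoder observing an auxiliary output supplies a codeword that defeats \eqref{eq:dec}. In the direct part, the code is built in layers, and each layer is analyzed through a mismatched information density with its own tilting. With suitable layers, the two bounds meet to first order.

As an example, let the outputs be real numbers and let $q(x,y)=e^{xy}$, which is correlation decoding. Input $1$ is received as $+1$, except that with probability $p$ an impulse turns it into $-b$, where $b>0$. Input $0$ is received as $-1$ or $+b$ in the same way. The LM rate satisfies
\begin{equation}\label{eq:introLM}
\log 2-\CLM(W)\sim b\,p\log\frac1p
\end{equation}
as $p\to0$. We prove that
\begin{equation}\label{eq:introC}
\log 2-\Cmm(W)=
\begin{cases}
\Theta(p) & \text{if }\ 0<b<1\\[1mm]
\bigl(\frac{1+b}{2}+o(1)\bigr)\,p\log\frac1p & \text{if }\ b\ge1.
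\end{cases}
\end{equation}
The two expressions agree only at $b=1$, which is the binary symmetric channel.

\paragraph*{Notation} Logarithms are natural and $h(\cdot)$ is the binary entropy function. We write $t^+=\max\{t,0\}$ and $\log^+t=(\log t)^+$. For $\alpha,\beta\ge0$, not both zero,
\begin{equation}
\Hf(\alpha,\beta)\triangleq(\alpha+\beta)\,h\Bigl(\frac{\beta}{\alpha+\beta}\Bigr)
=\alpha\log\frac{\alpha+\beta}{\alpha}+\beta\log\frac{\alpha+\beta}{\beta},
\end{equation}
and $\Hf(0,0)\triangleq0$.

\paragraph*{Paper organization} Section \ref{sec:prelim} gives the definitions and lists the results. Section \ref{sec:Pe} proves the converse and the recursion for layered codes. Section \ref{sec:general} treats arbitrary binary-input channels. Section \ref{sec:low} derives the low-noise expansion and works out examples. Three auxiliary results are proved in the appendices.

\section{Preliminaries and Contributions}\label{sec:prelim}
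The input alphabet is $\{0,1\}$, the output alphabet $\Yc$ is finite, and $q(x,y)>0$ for all $(x,y)$. Define the score
\begin{equation}
\ell(y)\triangleq\log\frac{q(1,y)}{q(0,y)},
\end{equation}
so that \eqref{eq:dec} maximizes $\sum_i x_i(m)\ell(y_i)$. Let $L_x$ denote $\ell(Y)$ with $Y\sim W(\cdot|x)$. Messages are equiprobable, ties count as errors, and $\Pe(\Cn)$ is the average error probability of \eqref{eq:dec}.

\begin{definition}
The mismatch capacity $\Cmm(W)$ is the supremum of $\liminf_{n}\frac1n\log\mathrm{M}_n$ over code sequences $\{\Cn\}_{n\ge1}$ with $\Pe(\Cn)\to0$. The redundancy is
\begin{equation}
\Delta_q(W)\triangleq\log2-\Cmm(W).
\end{equation}
\end{definition}

The single-letter quantity to which we compare the redundancy is the following.

\begin{definition}\label{def:genie}
A genie is a channel $P_{Z|XY}$ with a finite output alphabet. It is admissible if
\begin{equation}\label{eq:adm}
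\EX[\ell(Y)|X=0,Z=z]\ \ge\ \EX[\ell(Y)|X=1,Z=z]
\end{equation}
for every $z$ that has positive probability under both inputs. With $X$ uniform, set
\begin{equation}
\Gamma_q(W)\triangleq\sup_{\text{admissible }P_{Z|XY}}H(X|Z).
\end{equation}
\end{definition}

Condition \eqref{eq:adm} is the binary-input form of the condition that defines the bound $\widetilde C_q(W)$ of Somekh-Baruch \cite{Genie}. Our codes are designed from a dual description of $\Gamma_q(W)$.

\begin{definition}
A loss pair consists of two convex, lower semicontinuous functions $\phi_0,\phi_1\colon\RR\to[0,\infty]$, with $\phi_0$ non-decreasing and $\phi_1$ non-increasing, such that
\begin{equation}\label{eq:kraft}
e^{-\phi_0(t)}+e^{-\phi_1(t)}\le1\qquad\text{for all }t\in\RR.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:dual}
For every $W$ and $q$,
\begin{equation}\label{eq:dual}
\Gamma_q(W)=\min_{\text{loss pairs}}\ \frac12\bigl(\EX[\phi_0(L_0)]+\EX[\phi_1(L_1)]\bigr).
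\end{equation}
\end{lemma}
\begin{proof}
See Appendix \ref{app:dual}.
\end{proof}

For comparison, the dual form of the LM rate \cite{Merhav} can be written for binary inputs as \cite{Counter}
\begin{equation}\label{eq:LM}
\CLM(W)=\sup_{\pi,\ s\ge0,\ a}\Bigl\{h(\pi)-(1-\pi)\EX\bigl[\log(1+e^{sL_0+a})\bigr]-\pi\EX\bigl[\log(1+e^{-sL_1-a})\bigr]\Bigr\}.
\end{equation}
Thus the LM rate uses only logistic loss pairs, whereas \eqref{eq:dual} allows all of them. The purpose of layering is to imitate a general loss pair by combining several logistic ones.

\subsection{Technical Contributions}
\begin{enumerate}
\item \textit{Low-noise capacity}. Let $W_0$ be any binary-input channel with $\Cmm(W_0)=\log 2$, and let $V$ be any binary-input channel. Theorem \ref{th:low} gives an explicit $\kappa$ such that
\begin{equation}
\Cmm\bigl((1-p)W_0+pV\bigr)=\log2-\kappa\,p\log\frac1p+O\Bigl(p\log\log\frac1p\Bigr).
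\end{equation}
When $\kappa=0$, Corollary \ref{cor:three} gives the exact order of the redundancy.

\item \textit{All binary-input channels}. Theorem \ref{th:const} shows that
\begin{equation}
\Gamma_q(W)-\tfrac12\Gamma_q(W)^2\ \le\ \Delta_q(W)\ \le\ 107\,\Gamma_q(W).
\end{equation}
The constant does not depend on the channel, the metric or the output alphabet. By \eqref{eq:introLM} and \eqref{eq:introC}, the LM rate gives no such approximation of the redundancy.

\item \textit{A recursion for the capacity}. Theorem \ref{th:layer} bounds the redundancy at one input composition by the redundancies at other compositions. It is the only coding argument needed for both results.
\end{enumerate}
The capacity upper bound that we use is due to \cite{Genie}, and a single layer of our codes is a form of the refined superposition coding of \cite{Multiuser}. What is new is the choice of layers and the proof that they reach this upper bound.

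\section{Probability of Error and Redundancy}\label{sec:Pe}
\subsection{Converse via Stochastic Decoding}
We begin with a short proof of the genie bound of \cite{Genie} for binary inputs. The list of codewords used there is replaced here by one draw of a stochastic decoder.

\begin{theorem}\label{th:conv}
For every admissible genie, $\Cmm(W)$ is at most the Shannon capacity of the induced channel $P_{Z|X}$. Consequently,
\begin{equation}\label{eq:conv}
\Delta_q(W)\ge\Gamma_q(W)-\tfrac12\Gamma_q(W)^2.
\end{equation}
\end{theorem}
\begin{proof}
Let $M$ be the message and $X^n$ its codeword. Generate $Z^n$ from $(X^n,Y^n)$ by applying the genie to each letter. Let $\bar M$ be the output of the stochastic decoder matched to $P_{Z|X}$. That is, $\bar M$ is drawn from $P_{M|Z^n}$, independently of $(M,Y^n)$ given $Z^n$. Then $(M,\bar M,Z^n)$ and $(\bar M,M,Z^n)$ have the same law.

Write $\bar\ell(x,z)=\EX[\ell(Y)|X=x,Z=z]$ and
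\begin{equation}
B(m,\bar m)\triangleq\sum_{i=1}^n\bigl(x_i(\bar m)-x_i(m)\bigr)\,\bar\ell\bigl(x_i(m),Z_i\bigr).
\end{equation}
Almost surely, $Z_i$ has positive probability under both $x_i(M)$ and $x_i(\bar M)$. Hence \eqref{eq:adm} gives
\begin{equation}
B(M,\bar M)+B(\bar M,M)=\sum_{i:\,x_i(M)\ne x_i(\bar M)}\bigl(\bar\ell(0,Z_i)-\bar\ell(1,Z_i)\bigr)\ge0.
\end{equation}
At least one of the two terms on the left is non-negative, so by symmetry
\begin{equation}\label{eq:half}
\Pr\bigl[\bar M\ne M,\ B(M,\bar M)\ge0\bigr]\ge\tfrac12\Pr[\bar M\ne M].
\end{equation}

Now condition on $(M,\bar M,Z^n)$. The outputs $Y_i$ are then independent with laws $P_{Y|XZ}(\cdot|X_i,Z_i)$. The log-metric of $\bar M$ minus that of $M$ equals $B(M,\bar M)+S$, where $S$ is a sum of independent zero-mean variables $S_i$. Their laws belong to a finite family determined by $W$, $q$ and the genie. Choose $K\ge3$ such that $\EX[S_i^4]\le K\,\EX[S_i^2]^2$ throughout this family. Expanding the fourth power gives $\EX[S^4]\le K\,\EX[S^2]^2$. By the H\"older and Cauchy-Schwarz inequalities,
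\begin{equation}
\frac{\EX[S^2]}{K}\le\EX[|S|]^2=4\,\EX[S^+]^2\le4\,\EX[S^2]\,\Pr[S\ge0].
\end{equation}
Thus $\Pr[S\ge0]\ge\frac1{4K}$, which also holds if $S=0$ almost surely. Together with \eqref{eq:half}, this yields
\begin{equation}
\Pe(\Cn)\ge\frac{1}{8K}\Pr[\bar M\ne M].
\end{equation}
A reliable code sequence is therefore reliable over $P_{Z|X}$, and Fano's inequality proves the first claim.

For \eqref{eq:conv}, let $H$ be the value of $H(X|Z)$ under a uniform input, and consider an input with $\Pr[X=1]=\frac12\pm u$, $u\ge0$. Pinsker's inequality gives $H(X)\le\log2-2u^2$. Since $H(X|Z)$ is concave and non-negative in the input law, it is at least $(1-2u)H$. Hence
\begin{equation}
\log2-I(X;Z)\ge2u^2+(1-2u)H\ge H-\tfrac12H^2.
\end{equation}
The right-hand side is increasing on $[0,\log 2]$, and we take the supremum over genies.
\end{proof}

\subsection{A Recursion for Layered Codes}
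\begin{definition}
For $\pi\in[0,1]$, let $C(\pi)$ be the mismatch capacity restricted to code sequences in which all codewords of length $n$ have a common weight $w_n$, with $w_n/n\to\pi$. For $\alpha,\beta\ge0$, not both zero, let
\begin{equation}
\Df(\alpha,\beta)\triangleq\Hf(\alpha,\beta)-(\alpha+\beta)\,C\Bigl(\frac{\beta}{\alpha+\beta}\Bigr).
\end{equation}
\end{definition}
One may read $n\Df(\alpha,\beta)$ as the redundancy of a block with $n\alpha$ zeros and $n\beta$ ones. The function $\Df$ is homogeneous of degree one. Since $0\le C(\pi)\le h(\pi)$,
\begin{equation}\label{eq:basic}
0\le\Df(\alpha,\beta)\le\Hf(\alpha,\beta),\qquad \Delta_q(W)\le\tfrac12\Df(1,1).
\end{equation}

\begin{theorem}\label{th:layer}
Let $\alpha,\beta>0$, and write $(\alpha,\beta)=\sum_u(\alpha_u,\beta_u)$ as a finite sum of non-zero pairs with non-negative entries. For $\omega>0$, define
\begin{equation}
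f_0(\omega)\triangleq\log\frac{\sum_u\max\{\alpha_u,\omega\beta_u\}}{\alpha},\qquad
f_1(\omega)\triangleq\log\frac{\sum_u\max\{\alpha_u/\omega,\beta_u\}}{\beta}.
\end{equation}
Then, for every function $\omega(t)=e^{st+a}$ with $s\ge0$ and $a\in\RR$,
\begin{equation}\label{eq:layer}
\Df(\alpha,\beta)\le\sum_u\Df(\alpha_u,\beta_u)+\alpha\,\EX[f_0(\omega(L_0))]+\beta\,\EX[f_1(\omega(L_1))].
\end{equation}
\end{theorem}
\begin{proof}
By homogeneity, assume $\alpha+\beta=1$. Let $(U,X)$ have the law $P_{UX}(u,0)=\alpha_u$, $P_{UX}(u,1)=\beta_u$, and put $\pi_u=P_{X|U}(1|u)$. Denote by $\Phi$ the sum of the last two terms in \eqref{eq:layer}. Because $h(\beta)=I(U;X)+\sum_uP_U(u)h(\pi_u)$, the claim is equivalent to
\begin{equation}\label{eq:layer2}
C(\beta)\ge I(U;X)-\Phi+\sum_uP_U(u)\,C(\pi_u).
\end{equation}

Choose integers $n_u$ with sum $n$ and $n_u/n\to P_U(u)$, and let $\mathcal T$ be the set of sequences $u^n$ with these counts. For each $u$, take a constant-weight code of length $n_u$ from a reliable sequence with limiting composition $\pi_u$ and rate arbitrarily close to $C(\pi_u)$. If $\pi_u\in\{0,1\}$, use the single constant word. Draw $\lfloor e^{nR_0}\rfloor$ cloud centers independently and uniformly from $\mathcal T$. A message selects one center and one word from each constituent code. The word of code $u$ is written on the positions where the center equals $u$. Every codeword then has the same joint type with its center. This type converges to $P_{UX}$ and is supported within the support of $P_{UX}$.

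There are two kinds of error.
\begin{enumerate}[label=\roman*)]
\item Another message of the transmitted cloud has at least the true metric. The metric is a product over the sub-blocks, so one of the constituent codes is then in error. The probability of this event vanishes.

\item A message of another cloud, with center $\bar U^n$, has at least the true metric. Put $\psi(u,x,y)=P_{UX}(u,x)\,\omega(\ell(y))^x$. For any codeword $x^n$ with center $u^n$,
\begin{equation}
\prod_{i=1}^n\psi(u_i,x_i,y_i)=K_n\exp\Bigl(s\sum_{i=1}^nx_i\ell(y_i)\Bigr),
\end{equation}
where $K_n>0$ is the same for all codewords. Since $s\ge0$, the error event implies
\begin{equation}\label{eq:event}
\prod_{i=1}^n\max_x\psi(\bar U_i,x,Y_i)\ge\prod_{i=1}^n\psi(U_i,X_i,Y_i).
\end{equation}
Given $(U^n,X^n,Y^n)$, the center $\bar U^n$ is uniform on $\mathcal T$. Apply Markov's inequality and extend the sum over $\mathcal T$ to all sequences. The conditional probability of \eqref{eq:event} is then at most
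\begin{equation}\label{eq:density}
\frac1{|\mathcal T|}\prod_{i=1}^n\frac{\sum_u\max_x\psi(u,x,Y_i)}{\psi(U_i,X_i,Y_i)}
=\frac1{|\mathcal T|}\prod_{i=1}^n\frac{e^{f_{X_i}(\omega(\ell(Y_i)))}}{P_{U|X}(U_i|X_i)}.
\end{equation}
The equality uses $\sum_u\max\{\alpha_u,\omega\beta_u\}=\alpha e^{f_0(\omega)}=\beta\omega e^{f_1(\omega)}$. By the law of large numbers and $\frac1n\log|\mathcal T|\to H(U)$, the normalized logarithm of \eqref{eq:density} tends to $\Phi-I(U;X)$ in probability. A union bound over the centers shows that the probability of this kind of error vanishes when $R_0<I(U;X)-\Phi$.
\end{enumerate}
Some choice of centers does as well as the average, which proves \eqref{eq:layer2} when $I(U;X)>\Phi$. Otherwise, \eqref{eq:layer2} follows by using a single cloud.
\end{proof}

The negative logarithm of \eqref{eq:density} serves as a mismatched information density for the cloud centers. The Markov step is the one by which \cite{Source} compares maximum metric decoding with tilted stochastic decoding. It uses nothing about the constituent codes except their weights. They may therefore be optimal codes, and each application of \eqref{eq:layer} may use a new pair $(s,a)$.

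Two decompositions will be needed. Fix $\bar\mu\in(0,\frac12)$, and for $0\le\mu\le\bar\mu$ set
\begin{equation}
F(\mu)\triangleq\Df(\mu,\,1-2\bar\mu+\mu),\qquad \widetilde F(\mu)\triangleq\Df(1-2\bar\mu+\mu,\,\mu).
\end{equation}
Exchanging the two inputs negates $\ell$ and exchanges $F$ with $\widetilde F$, so every bound on $F$ has a mirror image for $\widetilde F$. Note that $F(0)=0$.

\begin{corollary}\label{cor:moves}
For any real numbers $a_0<a_1$,
\begin{equation}\label{eq:root}
\Df(1,1)\le F(\bar\mu)+\widetilde F(\bar\mu)+2\log\frac1{\bar\mu}\cdot\frac{\EX[(L_0-a_0)^+]+\EX[(a_1-L_1)^+]}{a_1-a_0}.
\end{equation}
For $0\le\mu'<\mu\le\bar\mu$ and $\omega(t)=e^{s(t-\tau)}$ with $s\ge0$ and $\tau\in\RR$,
\begin{equation}\label{eq:step}
F(\mu)\le F(\mu')+(\mu-\mu')\Df(1,1)+s\,\EX[(\tau-L_1)^+]+\EX[J(L_0)],
\end{equation}
where
\begin{equation}\label{eq:J}
J(t)\triangleq\mu\log\Bigl(1+\frac{\omega(t)}{\mu}\Bigr)\IND{\omega(t)>\mu'}.
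\end{equation}
\end{corollary}
\begin{proof}
Let $r_{\min}$ and $r_{\max}$ be the extreme values of $\alpha_u/\beta_u$. Directly from the definitions,
\begin{equation}\label{eq:fbounds}
f_0(\omega)\le\log^+\frac{\omega}{r_{\min}},\qquad
f_0(\omega)\le\log\Bigl(1+\frac{\omega\beta}{\alpha}\Bigr),\qquad
f_1(\omega)\le\log^+\frac{r_{\max}}{\omega}.
\end{equation}
For \eqref{eq:root}, use $(1,1)=(\bar\mu,1-\bar\mu)+(1-\bar\mu,\bar\mu)$, for which $r_{\max}=1/r_{\min}\le1/\bar\mu$. Choose $\omega(a_0)=r_{\min}$ and $\omega(a_1)=r_{\max}$.

For \eqref{eq:step}, use
\begin{equation}
(\mu,\,1-2\bar\mu+\mu)=(\mu',\,1-2\bar\mu+\mu')+(\mu-\mu',\,\mu-\mu').
\end{equation}
Here $\beta\le1$, $r_{\max}=1$ and $r_{\min}\ge\mu'$. The first bound in \eqref{eq:fbounds} applies when $\omega\le\mu'$, and the second when $\omega>\mu'$.
\end{proof}

The first decomposition separates the positions into a group that holds mostly ones and a group that holds mostly zeros. The second extracts from such a group a small balanced block, which is a scaled copy of the original problem.

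\section{Arbitrary Binary-Input Channels}\label{sec:general}
Repeated use of \eqref{eq:step}, with tiltings read off from a loss pair, gives the next estimate.

\begin{lemma}\label{lem:ladder}
Let $(\phi_0,\phi_1)$ be a loss pair, put $\lambda_x=\EX[\phi_x(L_x)]$, and assume $\lambda_0+\lambda_1<\frac12$. With $\bar\mu=e^{-3}$,
\begin{equation}
F(\bar\mu)\le\bar\mu\,\Df(1,1)+9\lambda_0+72\lambda_1.
\end{equation}
\end{lemma}
\begin{proof}
See Appendix \ref{app:ladder}.
\end{proof}

\begin{theorem}\label{th:const}
For every binary-input channel $W$ and every positive metric $q$,
\begin{equation}
\Gamma_q(W)-\tfrac12\Gamma_q(W)^2\ \le\ \log2-\Cmm(W)\ \le\ 107\,\Gamma_q(W).
\end{equation}
\end{theorem}
\begin{proof}
The lower bound is Theorem \ref{th:conv}. By Lemma \ref{lem:dual} and \eqref{eq:basic}, it remains to show that $\Df(1,1)\le107(\lambda_0+\lambda_1)$ for every loss pair. Since $\Df(1,1)\le2\log2$, we may assume $\lambda_0+\lambda_1<\frac12$.

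The sets $\{\phi_0\le\frac12\}$ and $\{\phi_1\le\frac12\}$ are then non-empty. They are closed, and they are disjoint by \eqref{eq:kraft}. Hence they equal $(-\infty,a_0]$ and $[a_1,\infty)$ for some $a_0<a_1$. Moreover, \eqref{eq:kraft} gives $\phi_0(a_1)\ge-\log(1-e^{-1/2})>0.9$. It follows that
\begin{equation}
\phi_0(t)\ge\frac25\cdot\frac{(t-a_0)^+}{a_1-a_0}.
\end{equation}
Indeed, $\phi_0>\frac12$ on $(a_0,a_1]$, and beyond $a_1$ we use convexity and $\phi_0(a_1)-\phi_0(a_0)\ge\frac25$. The mirror inequality holds for $\phi_1$.

With $\bar\mu=e^{-3}$, the last term of \eqref{eq:root} is therefore at most $15(\lambda_0+\lambda_1)$. Applying Lemma \ref{lem:ladder} and its mirror image, we obtain
\begin{equation}
(1-2e^{-3})\,\Df(1,1)\le(15+9+72)(\lambda_0+\lambda_1).
\end{equation}
The result follows because $96/(1-2e^{-3})<107$.
\end{proof}

Since $\Gamma_q(W)\le\log2$, the lower bound is at least $0.65\,\Gamma_q(W)$. The constant $107$ has not been optimized, and the upper bound is informative only for channels whose capacity is close to one bit. Its main feature is uniformity: the metric and the output alphabet may change arbitrarily with the noise level.

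\section{Low-Noise Channels}\label{sec:low}
For a channel $W_0$, let
\begin{equation}
a_0\triangleq\max\{\ell(y)\colon W_0(y|0)>0\},\qquad a_1\triangleq\min\{\ell(y)\colon W_0(y|1)>0\}.
\end{equation}
Then $\Cmm(W_0)=\log2$ if and only if $a_0<a_1$. If $a_0<a_1$, the set of all words of a given weight is decoded without error. If $a_0\ge a_1$, a genie may merge these two extreme scores into one output and reveal $X$ otherwise, so that $\Gamma_q(W_0)>0$.

Assume $a_0<a_1$, let $V$ be any binary-input channel with outputs in $\Yc$, and put
\begin{equation}
W_p\triangleq(1-p)W_0+pV.
\end{equation}
The following variables measure how far $V$ moves the score towards the wrong input.

\begin{definition}
With $Y_x\sim V(\cdot|x)$, the excesses are
\begin{equation}
\xi_0\triangleq\frac{(\ell(Y_0)-a_0)^+}{a_1-a_0},\qquad \xi_1\triangleq\frac{(a_1-\ell(Y_1))^+}{a_1-a_0},
\end{equation}
and we set
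\begin{equation}\label{eq:kappa}
\kappa_x\triangleq\min_{0\le\theta<1}\frac{\EX[(\xi_x-\theta)^+]}{1-\theta},\qquad \kappa\triangleq\frac{\kappa_0+\kappa_1}{2}.
\end{equation}
\end{definition}
The expression for $\kappa_x$ is a variant of the buffered probability of exceedance used in risk analysis \cite{bPOE}. The proof below shows that the minimum is attained.

\begin{theorem}\label{th:low}
As $p\to0$,
\begin{equation}
\Cmm(W_p)=\log2-\kappa\,p\log\frac1p+O\Bigl(p\log\log\frac1p\Bigr),
\end{equation}
where the implied constant depends on $W_0$, $V$ and $q$.
\end{theorem}
\begin{proof}
Write $\Lambda=\log\frac1p$. We first identify the minimizer in \eqref{eq:kappa}. On $[0,1)$, the function
\begin{equation}
\chi_x(\theta)\triangleq\EX[(\xi_x-1)\IND{\xi_x>\theta}]
\end{equation}
is a non-decreasing, right-continuous step function that is non-negative near $1$. Let $\theta_x$ be the smallest point where it is non-negative, and put $\rho_x=\chi_x(\theta_x)/(1-\theta_x)$. If $\theta_x>0$, the left limit of $\chi_x$ at $\theta_x$ is negative, which gives $\rho_x<\Pr[\xi_x=\theta_x]$.

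Let $\nu_x$ be the law of $\xi_x$ restricted to $(\theta_x,\infty)$, plus an atom of mass $\rho_x$ at $\theta_x$. By construction, $\int(\xi-1)\,d\nu_x=0$. Denote the total mass by $|\nu_x|$. On $(0,\infty)$ the measure $\nu_x$ is dominated by the law of $\xi_x$, so for every $\theta\in[0,1)$,
\begin{equation}
(1-\theta)|\nu_x|=\int(\xi-\theta)\,d\nu_x\le\EX[(\xi_x-\theta)^+],
\end{equation}
with equality at $\theta=\theta_x$. Hence $\theta_x$ is a minimizer and $|\nu_x|=\kappa_x$.

\smallskip
\noindent\emph{(Converse)}

Let $c>0$ be one quarter of the smaller of the two probabilities $W_0(\ell(Y)=a_x|x)$, $x=0,1$. We build a genie with two ambiguous outputs $z_0$ and $z_1$.
\begin{itemize}
\item Under input $x$, send to $z_x$ a part of $W_p(\cdot|x)$ on which the excess is distributed as $p\nu_x$. This part is taken from $pV(\cdot|x)$, except that when $\theta_x=0$ the atom is taken from the outputs of $W_0(\cdot|x)$ with score $a_x$. It has mass $p\kappa_x$ and, if $\kappa_x>0$, mean score $a_{1-x}$.
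\item Under input $1-x$, send to $z_x$ a mass $c$ of the outputs of $W_0(\cdot|1-x)$ with score $a_{1-x}$.
\item In all other cases, reveal $X$.
\end{itemize}
For small $p$ there is enough mass for these assignments, since $c+p\rho_x\le4c(1-p)$. Condition \eqref{eq:adm} holds with equality. Therefore
\begin{equation}
\Gamma_q(W_p)\ge\frac12\sum_{x}\Hf(p\kappa_x,c)\ge\kappa p\Lambda-O(p).
\end{equation}
Since $t-t^2/2$ is increasing for $t\le1$, Theorem \ref{th:conv} gives $\Delta_q(W_p)\ge\kappa p\Lambda-O(p)$.

\smallskip
\noindent\emph{(Achievability)}

Take $\bar\mu=1/\Lambda$. The last term in \eqref{eq:root} equals $2p\log\Lambda\cdot(\EX[\xi_0]+\EX[\xi_1])$. Next, apply \eqref{eq:step} with
\begin{equation}
\mu=\bar\mu,\qquad\mu'=0,\qquad\tau=a_1-\theta_1(a_1-a_0),\qquad s=\frac{\Lambda}{\tau-a_0}.
\end{equation}
The cost of the ones is
\begin{equation}
s\,\EX[(\tau-L_1)^+]=p\Lambda\,\frac{\EX[(\xi_1-\theta_1)^+]}{1-\theta_1}=\kappa_1p\Lambda.
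\end{equation}
For the zeros, $\omega(a_0)=p$, so $\omega(t)\le p\,e^{s(t-a_0)^+}$. Hence $J(t)\le p+\bar\mu s(t-a_0)^+$, and
\begin{equation}\label{eq:zeros}
\EX[J(L_0)]\le p+\frac{p\,\EX[\xi_0]}{1-\theta_1}.
\end{equation}
Thus $F(\bar\mu)\le\bar\mu\Df(1,1)+\kappa_1p\Lambda+O(p)$. The mirror bound holds for $\widetilde F(\bar\mu)$ with $\kappa_0$. Substituting both into \eqref{eq:root} yields
\begin{equation}\label{eq:final}
\Bigl(1-\frac2\Lambda\Bigr)\Df(1,1)\le2\kappa p\Lambda+O(p\log\Lambda).
\end{equation}
By \eqref{eq:basic}, $\Delta_q(W_p)\le\kappa p\Lambda+O(p\log\Lambda)$.
\end{proof}

Theorems \ref{th:const} and \ref{th:low} together give the order of the redundancy in every case.

\begin{corollary}\label{cor:three}
Let $\bar\xi_x$ be the largest value of $\xi_x$. As $p\to0$,
\begin{equation}
\Delta_q(W_p)=
\begin{cases}
0&\text{if }\ \bar\xi_0+\bar\xi_1<1\\
\Theta(p)&\text{if }\ \bar\xi_0+\bar\xi_1\ge1\ \text{ and }\ \max\{\bar\xi_0,\bar\xi_1\}<1\\
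(\kappa+o(1))\,p\log\frac1p,\ \ \kappa>0&\text{if }\ \max\{\bar\xi_0,\bar\xi_1\}\ge1.
\end{cases}
\end{equation}
\end{corollary}
\begin{proof}
In the first case, every value of $L_0$ is below every value of $L_1$. In the third, $\kappa_x\ge\Pr[\xi_x\ge1]$, and Theorem \ref{th:low} applies.

In the second case, merging the two extreme scores into one genie output shows that $\Gamma_q(W_p)=\Omega(p)$. For the other direction, let $\sigma(t)$ be $(t-a_0)/(a_1-a_0)$ clipped to $[0,1]$. Then $\phi_0=-\log(1-\sigma)$ and $\phi_1=-\log\sigma$ form a loss pair. Each $\phi_x$ vanishes on the scores of $W_0(\cdot|x)$ and is finite on those of $V(\cdot|x)$. Hence $\Gamma_q(W_p)=O(p)$, and Theorem \ref{th:const} concludes the proof.
\end{proof}

The corresponding expansion of the LM rate is as follows.

\begin{proposition}\label{prop:LM}
As $p\to0$, $\CLM(W_p)=\log2-(\kappa_{\mathrm{LM}}+o(1))\,p\log\frac1p$, where
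\begin{equation}\label{eq:kLM}
\kappa_{\mathrm{LM}}\triangleq\inf_{0<\theta<1}\frac{\EX[(\xi_0-\theta)^+]+\EX[(\xi_1-1+\theta)^+]}{2\min\{\theta,1-\theta\}}.
\end{equation}
\end{proposition}
\begin{proof}
See Appendix \ref{app:LM}.
\end{proof}

We add three remarks on these results.
\begin{enumerate}
\item \textit{Which bound is tight}. Whenever $\kappa>0$, we have $\Delta_q(W_p)/\Gamma_q(W_p)\to1$, so the genie bound is exact to first order. The formula of \cite{Balakirsky} gives the correct coefficient of $p\log\frac1p$ precisely when \eqref{eq:kappa} and \eqref{eq:kLM} agree. This answers both questions of \cite{Counter} to first order in the low-noise limit.

\item \textit{Three layers suffice}. The balanced blocks enter \eqref{eq:final} with total weight $2/\Lambda$. Coding them at the LM rate instead of optimally costs $O(p)$. The expansion is therefore attained by a random superposition code with three layers.

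\item \textit{Where the gain comes from}. A single layer must use one threshold $\theta$ for both inputs, and it pays for the narrower side in \eqref{eq:kLM}. Our first layer costs only $O(p\log\Lambda)$. After it, each group contains so few minority symbols that their excesses are negligible, as \eqref{eq:zeros} shows. Each group can then use its own threshold and its own tilting.
\end{enumerate}

\subsection{Examples}
\subsubsection{Correlation decoding with impulses}
For the channel of the introduction, $a_0=-1$, $a_1=1$ and $\xi_0=\xi_1=\frac{1+b}2$. For $b\ge1$, the minimum in \eqref{eq:kappa} is at $\theta=0$, so $\kappa=\frac{1+b}2$. For $b<1$, the second case of Corollary \ref{cor:three} applies. The numerator in \eqref{eq:kLM} is at least $b$, with equality at $\theta=\frac12$, so $\kappa_{\mathrm{LM}}=b$. This proves \eqref{eq:introLM} and \eqref{eq:introC}.

For $b\ge1$ the result is uniform in $b$. Put $\epsilon=p(1+b)/2$ and $\Lambda=\log\frac1\epsilon$, and assume $\Lambda>2$. Let the genie output $Z=1-X$ on all impulses and on a further mass $p(b-1)/2$ of the other outputs, and $Z=X$ otherwise. This genie is admissible and induces a binary symmetric channel with crossover probability $\epsilon$. The achievability proof with $\theta_0=\theta_1=0$ and this value of $\Lambda$ gives the upper bound in
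\begin{equation}\label{eq:uniform}
h(\epsilon)\ \le\ \Delta_q(W)\ \le\ \epsilon\,\frac{\Lambda+2\log\Lambda+2}{1-2/\Lambda}.
\end{equation}
As in the examples of \cite{Source}, the auxiliary channel sits midway, here between the true impulse probability $p$ and the value $bp$ charged by the LM rate.

This example also indicates why a formula at fixed noise may be hard to obtain. Codes whose relative minimum distance is a constant larger than $2\epsilon$ are reliable here, because about $np$ impulses can offset a distance of only $(1+b)np$. Every converse for this family is therefore an upper bound on the rate of binary codes with a given distance. The left side of \eqref{eq:uniform} is the Hamming bound. Our codes attain it to first order, but we do not claim that they have that minimum distance.

\subsubsection{Ternary output alphabet}
Consider
\begin{equation}
W_0=\begin{bmatrix}1&0&0\\0&0&1\end{bmatrix},\quad
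V=\begin{bmatrix}0.85&0.15&0\\0.5&0.5&0\end{bmatrix},\quad
q=\begin{bmatrix}1&1&1\\1&0.5&1.36\end{bmatrix}.
\end{equation}
At $p=0.2$ this is the counterexample of \cite{Counter}. Here $\xi_0=0$, and $\xi_1$ is equally likely to be $1$ or $\xi^\star=1+\frac{\log2}{\log1.36}$. Hence
\begin{equation}
\kappa=\frac{1+\xi^\star}{4}\approx1.064,\qquad\kappa_{\mathrm{LM}}=\frac{\xi^\star}{2}\approx1.627.
\end{equation}
As $p\to0$ along this family, the LM rate spends about $53\%$ more redundancy than necessary. The expansion does not determine the capacity at $p=0.2$ itself.

\appendices
\section{Proof of Lemma \ref{lem:dual}}\label{app:dual}
Let $\Yc_x$ be the support of $W(\cdot|x)$. Consider pairs $\nu=(\nu_0,\nu_1)$ of non-negative measures on $\Yc_0$ and $\Yc_1$. Call $\nu$ a cell if one component is zero, or if the mean scores of the normalized components satisfy $m_0\ge m_1$. Let $G(\nu)$ be the supremum of $\sum_z\Hf(|\nu_0^z|,|\nu_1^z|)$ over all finite decompositions $\nu=\sum_z\nu^z$ into cells. Admissible genies correspond to decompositions of $W=(W(\cdot|0),W(\cdot|1))$, so $G(W)=2\Gamma_q(W)$.

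First take any loss pair and any cell with two non-zero components. Jensen's inequality and $m_0\ge m_1$ give
\begin{equation}
\sum_{x,y}\nu_x(y)\phi_x(\ell(y))\ge|\nu_0|\phi_0(m_1)+|\nu_1|\phi_1(m_1)\ge\Hf(|\nu_0|,|\nu_1|),
\end{equation}
where the last step follows from \eqref{eq:kraft} and the non-negativity of relative entropy. For the other cells the entropy is zero. Summing over cells shows that $\Gamma_q(W)$ is at most the right-hand side of \eqref{eq:dual}.

For the reverse inequality, note that $G$ is finite, non-negative, homogeneous of degree one and superadditive. It is therefore concave, and it has a supergradient $g=(g_0,g_1)$ at the interior point $W$. Testing the supergradient inequality at $0$ and at $2W$ gives $\langle g,W\rangle=G(W)$. Hence $G(\nu)\le\langle g,\nu\rangle$ for all $\nu$, and in particular $g\ge0$.

With $P_x$ ranging over distributions on $\Yc_x$ and $\min\emptyset=\infty$, define
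\begin{align}
\phi_0(t)&\triangleq\min\{\langle g_0,P_0\rangle\colon\langle\ell,P_0\rangle\ge t\},\\
\phi_1(t)&\triangleq\min\{\langle g_1,P_1\rangle\colon\langle\ell,P_1\rangle\le t\}.
\end{align}
These functions are non-negative and monotone in the required directions. Their epigraphs are polyhedra, so they are convex and lower semicontinuous.

If one of them is infinite at $t$, then \eqref{eq:kraft} is immediate. Otherwise, let $P_0$ and $P_1$ be minimizers, and put $\alpha=e^{-\phi_0(t)}$ and $\beta=e^{-\phi_1(t)}$. The pair $(\alpha P_0,\beta P_1)$ is a cell, so
\begin{equation}
\alpha\phi_0(t)+\beta\phi_1(t)\ge\Hf(\alpha,\beta)=\alpha\phi_0(t)+\beta\phi_1(t)+(\alpha+\beta)\log(\alpha+\beta).
\end{equation}
Thus $\alpha+\beta\le1$, and $(\phi_0,\phi_1)$ is a loss pair. Finally, $\phi_x(\ell(y))\le g_x(y)$ for $y\in\Yc_x$, so $\EX[\phi_0(L_0)]+\EX[\phi_1(L_1)]\le\langle g,W\rangle=2\Gamma_q(W)$.

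\section{Proof of Lemma \ref{lem:ladder}}\label{app:ladder}
\subsection{Properties of the loss pair}
From \eqref{eq:kraft} and $1-e^{-u}\le u$,
\begin{equation}\label{eq:cross}
\phi_0(t)\ge e^{-\phi_1(t)}.
\end{equation}
Since $\lambda_0+\lambda_1<\frac12$, each $\phi_x$ takes a value below $\frac12$. By \eqref{eq:kraft}, $\phi_1$ also takes a value above $\frac12$. Being convex and non-increasing, it tends to infinity as $t\to-\infty$. Therefore
\begin{equation}
\tau(v)\triangleq\min\{t\colon\phi_1(t)\le v\},\qquad v\ge1,
\end{equation}
is finite. It is also non-increasing and convex in $v$. On $\Vc\triangleq\{1,2,4,\dotsc\}$, the function
\begin{equation}
\eta(v)\triangleq\frac{\tau(v)-\tau(2v)}{v}
\end{equation}
is thus non-negative and non-increasing.

Suppose $\phi_1(t)<\infty$, and let $k^\star$ be the smallest element of $\Vc$ that is at least $\phi_1(t)$. Then $t\ge\tau(k^\star)$. Telescoping gives, for $v\in\Vc$,
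\begin{equation}\label{eq:tele}
(\tau(v)-t)^+\le\sum_{k\in\Vc:\ v\le k<\phi_1(t)}k\,\eta(k).
\end{equation}
We will also use $\sum_{k\in\Vc:\,k<\phi_1(t)}k\le2\phi_1(t)$.

\subsection{Choice of the layers}
We visit levels $1=v_1<v_2<\dotsb$ in $\Vc$. Level $v$ corresponds to $\mu=e^{-3v}$. If $\phi_0>e^{-2v}$ everywhere, we stop at level $v$. Otherwise, let
\begin{equation}
t_0\triangleq\max\{t\colon\phi_0(t)\le e^{-2v}\},\qquad r\triangleq\tau(v)-t_0.
\end{equation}
By \eqref{eq:cross}, $\phi_0(\tau(v))\ge e^{-v}$, so $t_0$ is finite and $r>0$. A slope $S$ and the next level $v'$ are chosen as follows.
\begin{itemize}
\item \emph{Short step}, if $\eta(v)<r/v^2$. Take $S=2v/r$ and $v'=2v$.
\item \emph{Long step}, if $\eta(v)\ge r/v^2$. Take $S=4/\eta(v)$, and let $v'$ be the smallest element of $\Vc$ with $\eta(v')<\eta(v)/2$. If there is none, put $v'=\infty$; this step is then the last.
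\end{itemize}
In both cases $v'\ge2v$ and $S\le4v^2/r$. We apply \eqref{eq:step} with
\begin{equation}
\mu=e^{-3v},\qquad\mu'=e^{-3v'},\qquad\tau=\tau(v),\qquad s=3S.
\end{equation}

\subsection{Cost of the zeros}
We claim that the function $J$ in \eqref{eq:J} satisfies
\begin{equation}\label{eq:Jclaim}
J(t)\le12\,v\,e^{-v}\phi_0(t)\qquad\text{for all }t.
\end{equation}
Put $\zeta=S(\tau(v)-t)$, so that $\omega(t)=e^{-3\zeta}$. If $\zeta\ge v'$, then $J(t)=0$. Two ranges remain.
\begin{enumerate}[label=\roman*)]
\item $0\le\zeta<v'$. Let $m=\max\{v,\zeta\}$. We first show that $\phi_0(t)\ge e^{-2m}$.

In a short step, $\zeta<2v$ means $t>t_0$, so $\phi_0(t)>e^{-2v}$.

In a long step, let $k$ be the smallest element of $\Vc$ with $k\ge\max\{2v,\zeta\}$. Then $k\le v'$ and $k\le2m$. Since $\eta\ge\eta(v)/2$ at all levels below $v'$,
\begin{equation}
\tau(v)-\tau(k)\ge\frac{(k-v)\,\eta(v)}{2}\ge\frac{k\,\eta(v)}{4}=\frac kS\ge\frac\zeta S.
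\end{equation}
Thus $t\ge\tau(k)$ and $\phi_1(t)\le k\le2m$, and \eqref{eq:cross} gives the bound.

Using $\log(1+u)\le u$ and, separately, $\omega(t)\le1$, we now get
\begin{equation}
J(t)\le\min\{e^{-3\zeta},\,4v\,e^{-3v}\}\le4v\,e^{-3m}\le4v\,e^{-v}\phi_0(t).
\end{equation}

\item $\zeta<0$. Here $t>\tau(v)$, and convexity gives
\begin{equation}
\phi_0(t)\ge(e^{-v}-e^{-2v})\,\frac{t-t_0}{r}\ge\frac{e^{-v}}2\cdot\frac{t-t_0}{r}.
\end{equation}
From $S\le4v^2/r$ we have $v+|\zeta|\le4v^2(t-t_0)/r$. Hence
\begin{equation}
J(t)\le4e^{-3v}(v+|\zeta|)\le32\,v^2e^{-2v}\phi_0(t)\le12\,v\,e^{-v}\phi_0(t),
\end{equation}
where the last step uses $ve^{-v}\le1/e$.
\end{enumerate}
This proves \eqref{eq:Jclaim}.

By \eqref{eq:basic}, $F(\mu)\le\mu(1+\log\frac1\mu)$. If we stop at level $v$, then $\lambda_0\ge e^{-2v}$, and the remaining term satisfies
\begin{equation}
F(e^{-3v})\le4v\,e^{-3v}\le4v\,e^{-v}\lambda_0.
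\end{equation}
If we do not stop, the remaining term is zero or tends to zero. Each level is visited at most once, and $\sum_{v\in\Vc}ve^{-v}<\frac34$. The terms $\EX[J(L_0)]$ and the remaining term therefore add up to at most $9\lambda_0$.

\subsection{Cost of the ones}
Fix $t$ with $\phi_1(t)<\infty$. For a short step at level $v$, \eqref{eq:tele} and the monotonicity of $\eta$ give
\begin{equation}
S(\tau(v)-t)^+\le\frac{2v}{r}\cdot2\eta(v)\phi_1(t)\le\frac{4\phi_1(t)}{v}.
\end{equation}
The short steps thus contribute at most $8\phi_1(t)$ in total.

The value of $\eta$ at least halves from one long step to the next. Hence, by \eqref{eq:tele},
\begin{equation}
\sum_{j\text{ long}}\frac{4\,(\tau(v_j)-t)^+}{\eta(v_j)}
\le4\sum_{k\in\Vc:\,k<\phi_1(t)}k\sum_{j\text{ long}:\,v_j\le k}\frac{\eta(k)}{\eta(v_j)}
\le16\,\phi_1(t),
\end{equation}
because each inner sum is at most $2$. Since $s=3S$, the terms $s\,\EX[(\tau-L_1)^+]$ add up to at most $3(8+16)\lambda_1=72\lambda_1$.

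Finally, the coefficients $\mu-\mu'$ of $\Df(1,1)$ add up to at most $\bar\mu$. Summing \eqref{eq:step} over all steps proves the lemma.

\section{Proof of Proposition \ref{prop:LM}}\label{app:LM}
Expression \eqref{eq:LM} is unchanged by an increasing affine map of the score, so assume $a_0=0$ and $a_1=1$. Write $\Lambda=\log\frac1p$, and let $N(\theta)$ be the numerator in \eqref{eq:kLM}. We use the bounds
\begin{equation}
u^+\le\log(1+e^u)\le\min\{e^u,\ u^++\log2\}.
\end{equation}

Fix $\theta\in(0,1)$, and take $\pi=\frac12$, $s=\Lambda/\min\{\theta,1-\theta\}$ and $a=-s\theta$. Each output of $W_0$ has a loss of at most $p$, so
\begin{equation}
\log2-\CLM(W_p)\le\tfrac12\,p\,s\,N(\theta)+O(p).
\end{equation}
Since $\theta$ is arbitrary, $\log2-\CLM(W_p)\le(\kappa_{\mathrm{LM}}+o(1))p\Lambda$.

Conversely, take $(\pi,s,a)$ within $p$ of the supremum in \eqref{eq:LM}. By the bound just proved, $\log2-h(\pi)$ and both weighted losses are $O(p\Lambda)$. In particular, $\pi\to\frac12$. The scores $0$ and $1$ have probabilities bounded away from zero under inputs $0$ and $1$, respectively. Hence $e^{a}$ and $e^{-s-a}$ are $O(p\Lambda)$.

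For small $p$, it follows that $\theta\triangleq-a/s$ lies in $(0,1)$ and that $s\min\{\theta,1-\theta\}\ge(1-o(1))\Lambda$. The outputs of $V$ alone then contribute a loss of at least
\begin{equation}
\min\{\pi,1-\pi\}\,p\,s\,N(\theta)\ge(1-o(1))\,\kappa_{\mathrm{LM}}\,p\Lambda,
\end{equation}
which completes the proof.

\end{document}
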